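\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\bA}{\mathbf A}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniqueness from decay at two times]{Uniqueness from decay at two times: the half-wave and fractional Schr\"odinger equations}
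\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fractional nonlinear Schr\"odinger equation
\[
i\partial_tu=(-\Delta)^{\alpha/2}u+P(u,\bar u),\qquad 0<\alpha<2,
\]
with polynomial nonlinearity, and ask whether a non-zero solution can decay exponentially at two different times. First, on the line and for every $0<\alpha\le 1$, we show that this is impossible, even if the decay is required only on a half-line. This includes the cubic half-wave equation with data of any size. Second, in every dimension, we exclude exponential decay at two times when $\alpha$ is irrational. Finally, we show that for the linear equation with bounded, complex, time-dependent potentials of compact support, two-time uniqueness holds if and only if $\alpha$ is irrational. The proofs use a holomorphic comparison solution, an estimate of Carleman type, and the asymptotic expansion of the solution at spatial infinity.
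\end{abstract}

\maketitle

\section{Introduction}

This paper concerns unique continuation for the \emph{fractional nonlinear Schr\"odinger equation}
\begin{equation}\label{fnls}
i\partial_tu=\Lambda u+P(u,\bar u),\qquad x\in\R^d,\quad t\in[0,T],\quad \Lambda=(-\Delta)^{\alpha/2},\quad 0<\alpha<2,
\end{equation}
and for its linear counterpart
\begin{equation}\label{lin}
i\partial_tu=\Lambda u+V(t,x)u.
\end{equation}
The functions $u$ and $V$ are complex-valued, and $P$ is a complex polynomial without constant or linear terms. For $d=\alpha=1$ the family \eqref{fnls} contains the \emph{cubic half-wave equation}
\begin{equation}\label{hw}
i\partial_tu=|D|u\pm|u|^2u,
\end{equation}
see \cite{GG,KLR}. The case $d=1$, $\alpha=1/2$ is a model for gravity waves on deep water \cite{IP}, and $\alpha=2$ gives the classical nonlinear Schr\"odinger equation.

For $\alpha=2$ it is well known that a non-zero solution cannot be strongly localized at two times.

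\begin{thmx}[\cite{KPV,EKPV}]\label{thmA}
Let $\alpha=2$.
\begin{itemize}
\item[(i)] Let $u\in C([0,T]:H^s(\R^d))$, $s>\max\{d/2,2\}$, solve \eqref{fnls}. If $u(0)$ and $u(T)$ have compact support, then $u\equiv0$.
\item[(ii)] Let $V$ be bounded, with $\|V\|_{L^1_tL^\infty(|x|>R)}\to0$ as $R\to\infty$, and let $u\in C([0,T]:L^2(\R^d))$ solve \eqref{lin}. If $e^{A|x|^2}u(0)$ and $e^{A|x|^2}u(T)$ belong to $L^2(\R^d)$ for a sufficiently large $A$, then $u\equiv0$.
\end{itemize}
\end{thmx}

For the cubic equation on the line, Zhang \cite{Zh} had obtained (i) by inverse scattering, with supports in a half-line. Ionescu and Kenig \cite{IK} treated half-spaces and rough potentials. The problem we address is \emph{whether Theorem~\ref{thmA} has an analogue for the fractional Laplacian}.

For the free equation the answer is easy, and it is related to Hegerfeldt's observation \cite{He} on relativistic particles. One has $\widehat u(T,\xi)=e^{-iT|\xi|^\alpha}\widehat u(0,\xi)$, and the multiplier is not a quotient of analytic functions near $\xi=0$. Hence exponential decay at two times forces $u\equiv0$. The same singularity is the obstacle for \eqref{fnls} and \eqref{lin}. At intermediate times the solution is expected to have algebraic tails, so the exponentially weighted estimates behind Theorem~\ref{thmA} cannot be applied to it.

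The results available for non-local equations use other hypotheses; see the survey \cite{LP}. Kenig, Pilod, Ponce and Vega \cite{KPPV} proved unique continuation from an open subset of space-time for a class of equations that includes fractional Schr\"odinger equations. Huang and Soffer \cite{HS} obtained observability inequalities at two times for linear flows with time-independent generators. For the Benjamin-Ono and fractional KdV equations, a real solution with enough polynomial decay at three times is zero \cite{FP,FLP,Ri,FLMPRR}. Those proofs use the first two singular terms of $\widehat u$ at the origin and the strict monotonicity of the first moment of $u$, which is not available for \eqref{fnls}. We know of no earlier two-time uniqueness theorem for \eqref{fnls} with $P\ne0$, even for \eqref{hw} and compact supports.

Our first result solves the problem on the line for all $0<\alpha\le1$, under a one-sided hypothesis.

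\begin{thm}\label{main}
Let $d=1$ and $0<\alpha\le1$, and let $u\in C([0,T]:H^1(\R))$ be a solution of \eqref{fnls}. If, for some $\epsilon>0$,
\begin{equation}\label{hyp}
\int_0^\infty e^{2\epsilon x}\big(|u(0,x)|^2+|u(T,x)|^2\big)\,dx<\infty,
\end{equation}
then $u\equiv0$.
\end{thm}

The second result holds in every dimension. We say that $f$ is \emph{rapidly decaying} if $\jx^Nf\in L^2(\R^d)$ for all $N$.

\begin{thm}\label{irr}
Let $d\ge1$ and let $\alpha\in(0,2)$ be irrational. Assume that either
\begin{itemize}
\item[(i)] $u\in C([0,T]:H^s(\R^d))$, $s>d/2$, solves \eqref{fnls}, or
\item[(ii)] $u\in C([0,T]:L^2(\R^d))$ solves \eqref{lin}, where $\jx^NV\in L^\infty((0,T)\times\R^d)$ for all $N$.
\end{itemize}
If $u(0)$ and $u(T)$ are rapidly decaying, then all the moments of $u(0)$ vanish. If in addition $e^{\epsilon|x|}u(0)\in L^2(\R^d)$ for some $\epsilon>0$, then $u\equiv0$.
\end{thm}

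The third result shows that neither the irrationality of $\alpha$ nor the decay of $V$ can be dropped in (ii).

\begin{thm}\label{counter}
Let $d\ge1$, $\alpha\in(0,2)$, $T>0$ and $N>0$. There exist a potential with $|V(t,x)|\le C\jx^{-N}$ and a non-zero solution $u\in C^\infty([0,T]:H^\infty(\R^d))$ of \eqref{lin} such that $u(0),u(T)\in C_0^\infty(\R^d)$. If $\alpha$ is rational, $V$ can be chosen to vanish for $|x|\ge1$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] Theorems~\ref{main} and \ref{irr} require no smallness, sign condition or gauge invariance.
\item[(b)] The exponential weights cannot be replaced by $e^{|x|^\theta}$ with $\theta<1$, already for $P=0$. It suffices to take $\widehat u(0)$ in a Gevrey class of order less than $1/\theta$, with compact support away from the origin.
\item[(c)] By Theorem~\ref{counter}, Theorem~\ref{thmA} (ii) fails for every $\alpha\in(0,2)$. \emph{For bounded potentials with compact support, it holds if and only if $\alpha$ is irrational.} In particular, Theorem~\ref{main} cannot be deduced from a general theorem on bounded decaying potentials.
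\item[(d)] We do not settle the nonlinear problem for rational $\alpha$ when $d\ge2$, or when $d=1$ and $1<\alpha<2$. Nor do we know whether the potentials in Theorem~\ref{counter} can be taken real.
\end{itemize}
\end{rem}

Let us outline the proof of Theorem~\ref{main}. The symbol $|\xi|^\alpha$, restricted to $\xi<0$, extends holomorphically to the upper half-plane. For $\alpha\le1$ the extension generates a contraction semigroup which carries information only from right to left. In terms of this semigroup, $u$ solves an integral equation with a source that is holomorphic in $\Im x>0$. We solve the same equation with the same source and with zero data. This gives a holomorphic function $U$ which contains all the algebraic tails of $u$, and \eqref{hyp} forces $U$ to vanish at both times. The difference $u-U$ does admit exponential weights. We show that it vanishes near $+\infty$, and a Carleman type estimate then moves the edge of its support to $-\infty$.

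For Theorem~\ref{irr} we carry the low-frequency expansion used in \cite{FP,FLP,FLMPRR} to infinite order. Its exponents $j+k\alpha$ are distinct when $\alpha$ is irrational. For each $j$, the terms with $k=0,1,2,\dots$ then give all the moments of a measure on $[0,T]$. Related uses of non-resonant exponents appear in inverse problems for time-fractional diffusion \cite{JK} and in the entanglement principle \cite{FL}.

Section 2 fixes the notation and Section 3 contains the auxiliary estimates. The three theorems are proved in Sections 4, 5 and 6.

\section{Notation}

We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $f^\vee$ for the inverse transform, $D=-i\nabla$ and $\jx=(1+|x|^2)^{1/2}$. Solutions are understood in the sense of Duhamel's formula. In Theorems~\ref{main} and \ref{irr} the last term of the equation is bounded by $C|u|$. By Gronwall's inequality it is therefore enough to prove that $u(0)=0$.

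We set $L^2_N=L^2(\R^d,\jx^{2N}dx)$, and fix $\chi\in C_0^\infty(\R^d)$ equal to $1$ near the origin. For $d=1$, $\Pi_\pm$ are the Fourier projections on $\{\pm\xi>0\}$, and
\[
X=C([0,T]:H^1(\R)),\qquad X_c=C([0,T]:H^1(c,\infty)).
\]
These are algebras, with constants independent of $c$. We use the same symbols for spaces of $\mathbb C^2$-valued and matrix-valued functions, and write such functions in boldface.

\section{Preliminary Estimates}

\subsection{A one-sided evolution}
In this subsection $d=1$ and $0<\alpha\le1$. On the closed upper half-plane define
\[
m(re^{i\theta})=r^\alpha e^{-i\alpha(\pi-\theta)},\qquad r\ge0,\quad 0\le\theta\le\pi.
\]
This function is continuous, holomorphic in the interior, and satisfies
\begin{equation}\label{m0}
\Im m\le0,\qquad m(\xi)=|\xi|^\alpha\quad\text{for }\xi\le0.
\end{equation}
Put $m_\lambda(\xi)=m(\xi+i\lambda)$. There is $\kappa=\kappa(\alpha)>0$ such that, for $\lambda>0$,
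\begin{equation}\label{m1}
|m_\lambda|\ge\lambda^\alpha,\qquad |m_\lambda'|\le\lambda^{\alpha-1},\qquad
\Im m_\lambda(\xi)\le-\kappa\lambda^\alpha\quad\text{for }\xi\ge0.
\end{equation}
Indeed, if $\alpha<1$ and $\xi\ge0$, the angle $\alpha(\pi-\theta)$ lies in $[\alpha\pi/2,\alpha\pi]\subset(0,\pi)$. If $\alpha=1$, then $m_\lambda=-\xi-i\lambda$.

For $t,\lambda\ge0$ let $S_\lambda(t)=e^{-itm_\lambda(D)}$, and write $S=S_0$. These operators are contractions on $L^2$ and on $H^1$.

\begin{lem}\label{PW}
Let $f\in L^2(\R)$ and $t,\lambda\ge0$.
\begin{itemize}
\item[(i)] If $f=0$ on $(c,\infty)$, then $S_\lambda(t)f=0$ on $(c,\infty)$.
\item[(ii)] If $e^{\lambda x}f\in L^2(\R)$, then $e^{\lambda x}S(t)f=S_\lambda(t)(e^{\lambda x}f)$.
\end{itemize}
\end{lem}

\begin{proof}
The function $e^{-itm}$ is bounded and holomorphic in the upper half-plane. Apply the Paley-Wiener theorem for a half-plane in (i), and for the strip $0<\Im\xi<\lambda$ in (ii).
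\end{proof}

For $\bff=(f_1,f_2)$ and $\bh=(h_1,h_2)$ define
\begin{align*}
\cS_\lambda\bff(t)&=\big(S_\lambda(t)f_1,\;S_\lambda(T-t)f_2\big),\\
\cG_\lambda\bh(t)&=\Big(-i\int_0^tS_\lambda(t-\tau)h_1(\tau)\,d\tau,\;-i\int_t^TS_\lambda(\tau-t)h_2(\tau)\,d\tau\Big),
\end{align*}
and write $\cS=\cS_0$, $\cG=\cG_0$. The first component is solved forward from $t=0$, and the second backward from $t=T$. By Lemma~\ref{PW} (i), these operators act on functions defined only for $x>c$: one extends the function to $\R$ in any way, applies the operator and restricts. They commute with translations and with restriction to smaller half-lines, and $\cG$ is bounded on $X_c$ uniformly in $c$.

The next lemma shows that the coupling between the two components is weak for large $\lambda$. Its proof is a normal form argument in the spirit of \cite{Sh}.

\begin{lem}\label{inv}
Let $\bA\in X$ be a $2\times2$ matrix. For all large $\lambda$ the operator $I-\cG_\lambda\bA$ is invertible on $X$, and its inverse is bounded uniformly in $\lambda$.
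\end{lem}

\begin{proof}
Write $\bA=\bA_0+\mathbf B$, with $\bA_0$ diagonal and $\mathbf B$ off-diagonal. We claim that
\begin{equation}\label{GBG}
\|\cG_\lambda\mathbf B\,\cG_\lambda\|_{X\to X}\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
Since $\cG_\lambda$ is uniformly bounded, we may assume by density that the entries of $\mathbf B$ belong to $C_0^\infty([0,T]\times\R)$. Let $\bg=\cG_\lambda\bh$, $M=m_\lambda(D)$ and $b=B_{12}$. Then $i\partial_tg_2=-Mg_2-h_2$. Hence $w=\frac12M^{-1}(bg_2)$ satisfies
\[
(i\partial_t-M)w=-bg_2+e,\qquad e=\tfrac12M^{-1}\big(i(\partial_tb)g_2+[M,b]g_2-bh_2\big).
\]
For $\lambda\ge1$, \eqref{m1} gives $|m_\lambda(\xi)-m_\lambda(\xi')|\le|\xi-\xi'|$. Thus the norm of $[M,b]$ on $H^1$ is at most $C\|\langle\xi\rangle^2\widehat b\,\|_{L^1}$, and
\[
\|w\|_X+\|e\|_X\le C\lambda^{-\alpha}\|\bh\|_X.
\]
The first component of $\cG_\lambda\mathbf B\bg$ equals
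\[
-w(t)+S_\lambda(t)w(0)-i\int_0^tS_\lambda(t-\tau)e(\tau)\,d\tau,
\]
so it obeys the same bound. The second component is treated by the change $t\mapsto T-t$. This proves \eqref{GBG}.

Each component of $\cG_\lambda\bA_0$ is a Volterra operator in time, so $\|(\cG_\lambda\bA_0)^n\|\le C^n/n!$. Therefore $L=(I-\cG_\lambda\bA_0)^{-1}$ exists and is uniformly bounded. With $K=L\cG_\lambda\mathbf B$ we have $I-\cG_\lambda\bA=L^{-1}(I-K)$. Since $L\cG_\lambda=\cG_\lambda(I+\bA_0L\cG_\lambda)$,
\[
K^2=L\,(\cG_\lambda\mathbf B\,\cG_\lambda)\,(I+\bA_0L\cG_\lambda)\,\mathbf B,
\]
which tends to $0$ in norm. Hence $(I-K)^{-1}=(I+K)(I-K^2)^{-1}$ is uniformly bounded for large $\lambda$.
\end{proof}

We now deduce a unique continuation result of Carleman type.

\begin{lem}\label{carleman}
Let $\bA,\bg\in X_c$ and $\bff\in H^1(c,\infty)$ satisfy
\begin{equation}\label{geq}
\bg=\cS\bff+\cG(\bA\bg)\qquad\text{for }x>c,
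\end{equation}
and let $\bg$ vanish for $x>b$, for some $b$. Assume that either $\bff=0$, or
\begin{equation}\label{loop}
g_2(0)=\overline{g_1(0)}\qquad\text{and}\qquad g_2(T)=\overline{g_1(T)}.
\end{equation}
Then $\bg=0$ for $x>c$.
\end{lem}

\begin{proof}
By \eqref{geq}, $f_1=g_1(0)$ and $f_2=g_2(T)$. Extend $\bA$, $\bg$ and $\bff$ to $\R$ by even reflection about $c$. This preserves these two identities and \eqref{loop}, and $\bg$ now has compact support. The function $\mathbf r=\bg-\cS\bff-\cG(\bA\bg)\in X$ vanishes for $x>c$. Let a superscript $\lambda$ denote multiplication by $e^{\lambda(x-c)}$. By Lemma~\ref{PW} (ii), for $\lambda\ge1$,
\begin{equation}\label{glam}
\bg^\lambda=\cS_\lambda\bff^\lambda+\cG_\lambda(\bA\bg^\lambda)+\mathbf r^\lambda,\qquad \|\mathbf r^\lambda\|_X\le C\lambda.
\end{equation}
It suffices to prove that $\|\bg^\lambda\|_X\le C\lambda$ for large $\lambda$, since this forces $\bg=0$ for $x>c$. If $\bff=0$, the bound follows from Lemma~\ref{inv}.

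Assume \eqref{loop}. We write $\|\cdot\|$ for the $H^1(\R)$ norm, and $\cE$ for any quantity bounded by $o(1)\|\bg^\lambda\|_X+C\lambda$ as $\lambda\to\infty$. By \eqref{m1},
\begin{equation}\label{damp}
\|S_\lambda(t)\Pi_+\|_{H^1\to H^1}\le e^{-\kappa t\lambda^\alpha}.
\end{equation}
Applying $\Pi_+$ to \eqref{glam} we get
\[
\|\Pi_+g_1^\lambda(T)\|+\|\Pi_+g_2^\lambda(0)\|\le C\big(e^{-\kappa T\lambda^\alpha}+\lambda^{-\alpha}\big)\|\bg^\lambda\|_X+C\lambda=\cE.
\]
Complex conjugation exchanges $\Pi_+$ and $\Pi_-$, and by \eqref{loop}
\begin{equation}\label{fconj}
f_1^\lambda=\overline{g_2^\lambda(0)},\qquad f_2^\lambda=\overline{g_1^\lambda(T)}.
\end{equation}
Hence $\|\Pi_-\bff^\lambda\|=\cE$. Using \eqref{damp} for $\Pi_+\bff^\lambda$, we find
\begin{equation}\label{free}
\|S_\lambda(T)\bff^\lambda\|+\int_0^T\|\cS_\lambda\bff^\lambda(t)\|\,dt=\cE.
\end{equation}
Next, \eqref{glam} can be written as
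\[
(I-\cG_\lambda\bA)(\bg^\lambda-\cS_\lambda\bff^\lambda)=\cG_\lambda(\bA\cS_\lambda\bff^\lambda)+\mathbf r^\lambda.
\]
So Lemma~\ref{inv} and \eqref{free} give $\|\bg^\lambda-\cS_\lambda\bff^\lambda\|_X=\cE$. By \eqref{free} again, $\|g_1^\lambda(T)\|+\|g_2^\lambda(0)\|=\cE$. Then $\|\bff^\lambda\|=\cE$ by \eqref{fconj}, and finally $\|\bg^\lambda\|_X=\cE$. Absorbing the $o(1)$ term completes the proof.
\end{proof}

Let $\bar P$ be the polynomial whose coefficients are the conjugates of those of $P$. Set
\[
\bN(v_1,v_2)=\big(P(v_1,v_2),\,\bar P(v_2,v_1)\big),\qquad \Psi(\bv)=\bv-\cG\bN(\bv).
\]
The map $\Psi$ is a continuous complex polynomial on $X_c$. Since $\bN'(0)=0$, for $\bv,\mathbf w\in X_c$ we have
\begin{equation}\label{diff}
\bN(\bv)-\bN(\mathbf w)=\bA\,(\bv-\mathbf w),\qquad \bA=\int_0^1\bN'\big(\mathbf w+\sigma(\bv-\mathbf w)\big)\,d\sigma\in X_c.
\end{equation}

\begin{prop}\label{biholo}
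For every $c\in\R$, $\Psi$ is injective on $X_c$, its range is an open set containing $0$, and its inverse is holomorphic.
\end{prop}

\begin{proof}
By \eqref{diff} and the holomorphic inverse function theorem, it is enough to show that $I-\cG\bA$ is an isomorphism of $X_c$ for every $\bA\in X_c$. Since $\|\bA\|_{X_R}\to0$ as $R\to\infty$, it is an isomorphism of $X_R$ for some $R>c$.

An element of the kernel therefore vanishes for $x>R$, and it is zero by Lemma~\ref{carleman}.

To solve $(I-\cG\bA)\bg=\bh$, we first solve for $x>R$ and subtract an extension of that solution. We may thus assume that $\bh=0$ for $x>R$. Extend $\bA$ and $\bh$ by reflection about $c$, so that $\bh$ has compact support. For a large $\lambda$, the restriction of $e^{-\lambda x}(I-\cG_\lambda\bA)^{-1}(e^{\lambda x}\bh)$ to $x>c$ belongs to $X_c$. It is a solution by Lemma~\ref{PW}.
\end{proof}

\subsection{Polynomial weights}
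Now $d\ge1$. The next lemma transfers decay from two times to the interval between them, with no regularity assumption. The direction of time is chosen according to the frequency, an idea taken from \cite{KPV}. For the dispersion generalized Benjamin-Ono equation such a transfer is proved in \cite{FLMPRR} by energy estimates with monotone weights.

\begin{lem}\label{twotime}
Let $a\in C^\infty(\R^d)$ be real, with bounded derivatives of every order $\ge2$, and let $N\ge0$. If $v\in C([0,T]:L^2)$ solves $i\partial_tv=a(D)v+G$, then
\[
\sup_{0\le t\le T}\|v(t)\|_{L^2_N}\le C\Big(\|v(0)\|_{L^2_N}+\|v(T)\|_{L^2_N}+\int_0^T\|G(t)\|_{L^2_N}\,dt\Big).
\]
\end{lem}

\begin{proof}
Take $\psi,\tilde\psi\in C_0^\infty$ with $\sum_{k\in\mathbb Z^d}\psi(\xi-k)=1$ and $\tilde\psi\psi=\psi$. Put $Q_k=\psi(D-k)$. The localization property of $H^N(\R^d_\xi)$ reads
\begin{equation}\label{loc}
\|f\|_{L^2_N}^2\sim\sum_k\|Q_kf\|_{L^2_N}^2.
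\end{equation}
For $|t|\le T$ write $e^{-ita(\xi)}\tilde\psi(\xi-k)=e^{-it\nabla a(k)\cdot\xi}\mu_{k,t}(\xi)$. Every derivative of $\mu_{k,t}$ is bounded uniformly in $k$ and $t$. Hence $\|\jx^N\mu_{k,t}^\vee\|_{L^1}\le C$, and
\[
e^{-ita(D)}Q_kf(x)=(\mu_{k,t}^\vee*Q_kf)\big(x-t\nabla a(k)\big).
\]
Let $e$ be one of the vectors $\pm e_1,\dots,\pm e_d$, and let $w_e(x)=(1+\max\{e\cdot x,0\})^N$. Then $w_e(x+y)\le(1+|y|)^Nw_e(x)$, and $w_e(x+y)\le w_e(x)$ if $e\cdot y\le0$. It follows that
\[
\|w_e\,e^{-ita(D)}Q_kf\|_{L^2}\le C\|w_eQ_kf\|_{L^2}\qquad\text{if }t\,e\cdot\nabla a(k)\le0.
\]
Use Duhamel's formula for $Q_kv$ from time $0$ if $e\cdot\nabla a(k)\le0$, and from time $T$ otherwise. Since $\sum_ew_e\sim\jx^N$, this gives the desired estimate for $Q_kv$ and $Q_kG$, uniformly in $k$. We conclude by \eqref{loc} and Minkowski's inequality.
\end{proof}

The last lemma extends to arbitrary order a convolution estimate used in \cite{FLMPRR}, with the same splitting of the integral.

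\begin{lem}\label{conv}
Let $|\partial^\beta K(x)|\le C_\beta\jx^{-d-\alpha-|\beta|}$ for all $\beta$, and let $N\ge0$ with $N-d/2\notin\mathbb Z$. Then
\[
\Big\|K*g-\sum_{|\beta|<N-d/2}\frac{(-1)^{|\beta|}}{\beta!}\Big(\int y^\beta g(y)\,dy\Big)\partial^\beta K\Big\|_{L^2_N}\le C\|g\|_{L^2_N}.
\]
\end{lem}

\begin{proof}
Let $\|g\|_{L^2_N}=1$, and let $J$ be the least non-negative integer larger than $N-d/2$. By Taylor's formula and the Cauchy-Schwarz inequality, the region $|y|\le\jx/2$ contributes at most
\[
C\jx^{-d-\alpha-J}\int_{|y|\le\jx/2}|y|^J|g(y)|\,dy\le C\jx^{-d/2-\alpha-N},
\]
and this function belongs to $L^2_N$. In the region $|y|>\jx/2$, each term of the sum obeys the same bound, because
\[
\int_{|y|>\jx/2}|y|^{|\beta|}|g(y)|\,dy\le C\jx^{|\beta|+d/2-N}.
\]
The remaining part of $K*g$, multiplied by $\jx^N$, is at most $C|K|*(\langle\cdot\rangle^N|g|)$. Young's inequality applies, since $K\in L^1$.
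\end{proof}

\section{Proof of Theorem \ref{main}}

Set
\[
\bu=(u,\bar u),\qquad \bff=(u(0),\bar u(T)),\qquad \bW=\Psi(\bu)-\cS\bff\in X.
\]
We have $i\partial_tu=\Lambda u+N_1(\bu)$ and $-i\partial_t\bar u=\Lambda\bar u+N_2(\bu)$. Write Duhamel's formula for $u$ from time $0$ and for $\bar u$ from time $T$. By \eqref{m0} and the definition of $\bW$,
\begin{equation}\label{W}
\widehat{\bW}(t,\xi)=0\quad\text{for }\xi<0,\qquad W_1(0)=W_2(T)=0.
\end{equation}

\medskip
\noindent\underline{\bf Step 1. A holomorphic comparison solution.}
For $\Im z\ge0$ define $\bW_z$ by $\widehat{\bW_z}=e^{iz\xi}\widehat\bW$. For real $z$ this is the translate $\bW(t,x+z)$. By \eqref{W}, the map $z\mapsto\bW_z\in X$ is continuous for $\Im z\ge0$ and holomorphic for $\Im z>0$. Moreover $\bW_{iy}\to0$ in $X$ as $y\to\infty$, so $\{\bW_{iy}:y\ge0\}$ is precompact in $X$. Therefore
\begin{equation}\label{Wsmall}
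\|\bW_z\|_{X_0}\to0\qquad\text{as }\max\{\Re z,\Im z\}\to\infty.
\end{equation}

Let $\Omega$ be the set of $z$ with $\Im z\ge0$ for which the restriction of $\bW_z$ to $x>0$ lies in $\Psi(X_0)$. For $z\in\Omega$ put
\[
\bv_z=\Psi^{-1}(\bW_z)\in X_0,\qquad \bU(t,z)=\bv_z(t,0).
\]
By Proposition~\ref{biholo}, $\Omega$ is relatively open in the closed upper half-plane, and $\bU(t,\cdot)$ is continuous on $\Omega$ and holomorphic in its interior. By \eqref{Wsmall}, for all large $R$ the set $\Omega$ contains
\[
\Omega_R=\{z:\ \Im z\ge0,\ \max\{\Re z,\Im z\}\ge R\},
\]
and $\bU$ is bounded on $[0,T]\times\Omega_R$.

The map $\Psi$ commutes with translations and restrictions. So if $z\in\Omega$ and $h\ge0$, then $z+h\in\Omega$ and $\bv_{z+h}(t,x)=\bv_z(t,x+h)$. This has two consequences. First, the interior of $\Omega$ is connected, since each of its points is joined to the interior of $\Omega_R$ by a horizontal ray. Second, for every real $c\in\Omega$ we have $\bU\in X_c$ and $\Psi(\bU)=\bW$ for $x>c$. By \eqref{diff}, the difference $\bg=\bu-\bU$ then satisfies
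\begin{equation}\label{g}
\bg=\cS\bff+\cG(\bA\bg)\quad\text{for }x>c,\qquad \bA=\int_0^1\bN'(\bU+\sigma\bg)\,d\sigma\in X_c.
\end{equation}
Finally, $\bv_z=\bW_z+\cG\bN(\bv_z)$ and \eqref{W} give
\begin{equation}\label{U1}
U_1(0,\cdot)=U_2(T,\cdot)=0\qquad\text{on }\Omega.
\end{equation}

\medskip
\noindent\underline{\bf Step 2. The function $\bU$ vanishes at both times.}
Write $\|f\|_*=\|e^{\epsilon x}f\|_{L^2(R,\infty)}$, and let $\delta_R$ be the supremum of $|\bA|$ on $[0,T]\times(R,\infty)$. Then $\delta_R\to0$ as $R\to\infty$, and $\|\bff\|_*<\infty$ by \eqref{hyp}. By Lemma~\ref{PW}, $S(t)$ is a contraction both for $\|\cdot\|_*$ and on $L^2(R,\infty)$. For large $R$, \eqref{g} therefore gives $\bg=\sum_{n\ge0}(\cG\bA)^n\cS\bff$ on $x>R$, with convergence in both norms, uniformly in $t$. Thus
\begin{equation}\label{gexp}
\sup_{0\le t\le T}\|\bg(t)-\cS\bff(t)\|_*\le C\delta_R\|\bff\|_*,
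\end{equation}
with $C$ independent of $R$.

Let $\varphi=U_1(T,\cdot)$. On $(R,\infty)$ we have $\varphi=u(T)-g_1(T)$, so $\|\varphi\|_*<\infty$ and
\[
|\varphi(x)|^2\le2\|\varphi\|_{L^2(x,\infty)}\|\varphi'\|_{L^2(x,\infty)}\le Ce^{-\epsilon x},\qquad x\ge R.
\]
The function $e^{\epsilon z/2}\varphi(z)$ is bounded on the two edges of the quadrant $\{\Re z\ge R,\ \Im z\ge0\}$, and it is $O(e^{\epsilon|z|/2})$ inside. By the Phragm\'en-Lindel\"of principle it is bounded in the quadrant. Consequently
\[
\int_\R\frac{\log|\varphi(x+iR)|}{1+x^2}\,dx=-\infty.
\]
But $\varphi$ is bounded and holomorphic for $\Im z>R$, and continuous up to the boundary. For such a function this integral is finite unless the function is zero. Hence $\varphi=0$ for $\Im z>R$, and then on all of $\Omega$ by connectedness and continuity. The same argument applies to $U_2(0,\cdot)=\bar u(0)-g_2(0)$. Together with \eqref{U1}, this shows that
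\begin{equation}\label{ends}
\bg(0)=\bu(0),\qquad \bg(T)=\bu(T)\qquad\text{on }\Omega\cap\R.
\end{equation}

\medskip
\noindent\underline{\bf Step 3. Vanishing near $+\infty$.}
By \eqref{gexp} and \eqref{ends},
\[
\|u(T)-S(T)u(0)\|_*+\|\bar u(0)-S(T)\bar u(T)\|_*\le C\delta_R\|\bff\|_*.
\]
Define $\tilde Sf=\overline{S(T)\bar f}$. This is a Fourier multiplier, and it is also a contraction for $\|\cdot\|_*$. Combining the two estimates, we obtain
\[
\|u(t)-\tilde SS(T)u(t)\|_*\le C\delta_R\|\bff\|_*,\qquad t=0,T.
\]
After conjugation by $e^{\epsilon x}$, the symbol of $\tilde SS(T)$ has modulus
\[
\exp\big(T\Im m_\epsilon(\xi)+T\Im m_\epsilon(-\xi)\big)\le e^{-\kappa T\epsilon^\alpha},\qquad \xi\in\R,
\]
by \eqref{m0} and \eqref{m1}. Extending functions by zero to $x<R$ and using Lemma~\ref{PW}, we get the same bound for the norm of $\tilde SS(T)$ with respect to $\|\cdot\|_*$. Hence
\[
\|\bff\|_*\le\big(e^{-\kappa T\epsilon^\alpha}+C\delta_R\big)\|\bff\|_*.
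\]
Taking $R$ large, we conclude that $\bff=0$ for $x>R$.

\medskip
\noindent\underline{\bf Step 4. Conclusion.}
Suppose that $\bff\ne0$. By Step 3 there is a smallest $b\in\R$ such that $\bff=0$ for $x>b$. Then $\cS\bff=0$ for $x>b$, so $\Psi(\bu)=\bW$ there. This means that $b\in\Omega$. By the injectivity of $\Psi$, we also have $\bg=0$ for $x>b$.

Since $\Omega$ is relatively open, it contains a real number $c<b$. On $x>c$ the function $\bg$ satisfies \eqref{g}, and it satisfies \eqref{loop} because of \eqref{ends}. Lemma~\ref{carleman} gives $\bg=0$ for $x>c$. Then $\bff=0$ for $x>c$, contrary to the choice of $b$. Hence $\bff=0$, and $u\equiv0$. \qed

\section{Proof of Theorem \ref{irr}}

Write the equation as $i\partial_tu=\Lambda u+F$, where $F=P(u,\bar u)$ in case (i) and $F=Vu$ in case (ii).

\subsection{Expansions at infinity}
Let
\[
\Gamma=\{j+k\alpha:\ j,k\in\mathbb Z,\ j\ge0,\ k\ge1\}.
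\]
This set is locally finite and contains no integer. Since $\alpha$ is irrational, each element of $\N_0\cup\Gamma$ can be written in only one way as $j+k\alpha$ with $j,k\in\N_0$. We call $j$ its \emph{level}.

A \emph{tail of order} $\gamma\in\Gamma$ is a function $(1-\chi(x))h(t,x)$, where $h$ is homogeneous of degree $-d-\gamma$ in $x$ and each $x$-derivative of $h$ is bounded on $(0,T)\times\{|x|=1\}$. Let $\cA_N$ consist of the finite sums of tails and of functions in $L^\infty_tL^2_N$, and let $\cA=\bigcap_N\cA_N$.

We use a standard fact \cite[Theorems 3.2.3, 7.1.16 and 7.1.18]{Ho}. For $\gamma>0$ not an integer, the Fourier transform induces an isomorphism $h\mapsto H$ between the smooth homogeneous functions on $\R^d\setminus\{0\}$ of degree $-d-\gamma$ and those of degree $\gamma$. The transform of $(1-\chi)h$ differs from $H$ by a smooth function, and it decays rapidly with all its derivatives. Hence
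\begin{equation}\label{tail}
(1-\chi)h-(\chi H)^\vee\quad\text{is a Schwartz function.}
\end{equation}
Also, the Fourier transform of a function in $L^2_N$ is of class $C^n$ for $n<N-d/2$. Thus every $f\in\cA$ has an asymptotic expansion
\begin{equation}\label{exp}
\widehat f(t,r\omega)\sim\sum_{\gamma\in\N_0\cup\Gamma}r^\gamma f_\gamma(t,\omega),\qquad r\to0^+,\quad|\omega|=1,
\end{equation}
with coefficients and remainders controlled in $L^\infty_t$. Fix $\gamma\in\Gamma$, and decompose $f$ in $\cA_N$ with $N$ large. Then the tail of order $\gamma$ vanishes if and only if $f_\gamma=0$.

\begin{prop}\label{struct}
In case (i), if $u(0)$ and $u(T)$ are rapidly decaying, then $u,F\in\cA$. Moreover, if $u_\gamma=0$ for all $\gamma\in\Gamma$ of level less than $j$, then $F_\gamma=0$ for all $\gamma\in\Gamma$ of level $j$.
\end{prop}

\begin{proof}
\underline{\bf Initial decay.} For $|y|\le1$ we have $\big||\xi+y|^\alpha-|\xi|^\alpha\big|\le C|y|^{2\theta}\langle\xi\rangle$, where $\theta=\frac12\min\{\alpha,1\}$. By Plancherel's theorem,
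\[
\big\|[e^{iy\cdot x},e^{-it\Lambda}]f\big\|_{L^2}\le C|y|^\theta\|f\|_{H^{1/2}},\qquad 0\le t\le T.
\]
Since $F\in C([0,T]:H^s)$ and $|F|\le C|u|$, Duhamel's formula and Gronwall's inequality yield
\[
\|(e^{iy\cdot x}-1)u(t)\|_{L^2}\le C|y|^\theta.
\]
Squaring and integrating against $|y|^{-d-\theta}dy$ over $|y|\le1$, we get $u\in L^\infty_tL^2_{\theta/2}$. Interpolation with the $H^s$ bound on balls of radius one now gives
\begin{equation}\label{point}
|u(t,x)|\le C\jx^{-\delta}\qquad\text{for some }\delta\in(0,d).
\end{equation}

\smallskip
\noindent\underline{\bf If $u\in\cA_N$, then $F\in\cA_{N+\delta}$.} Write $u=w+\rho$, where $w$ is a finite sum of tails and $\rho\in L^\infty_tL^2_N$. Since $P$ has no linear terms, \eqref{point} gives
\begin{equation}\label{FPw}
|F-P(w,\bar w)|\le C\jx^{-\delta}|\rho|.
\end{equation}
Up to a bounded function with compact support, a product of $n\ge2$ tails of orders $\gamma_1,\dots,\gamma_n$ is a tail of order
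\begin{equation}\label{order}
\gamma=(n-1)d+\gamma_1+\dots+\gamma_n\in\Gamma.
\end{equation}
Thus $P(w,\bar w)\in\cA$, and the assertion follows.

\smallskip
\noindent\underline{\bf If $F\in\cA_N$ and $N-d/2\notin\mathbb Z$, then $u\in\cA_N$.} By \eqref{tail}, $(1-\chi(D))F\in L^\infty_tL^2_N$. Choose a smooth real function $a$ equal to $|\xi|^\alpha$ on the support of $1-\chi$. Since $\alpha<2$, Lemma~\ref{twotime} applies and gives $(1-\chi(D))u\in L^\infty_tL^2_N$.

For the low frequencies we have
\[
\chi(D)u(t)=K_t*u(0)-i\int_0^tK_{t-\tau}*F(\tau)\,d\tau,\qquad K_t=\big(\chi e^{-it|\xi|^\alpha}\big)^\vee.
\]
Expand $e^{-it|\xi|^\alpha}$ in powers of $|\xi|^\alpha$. The remainder has as many continuous derivatives as we wish if enough terms are taken. By \eqref{tail}, the functions $\partial^\beta K_t$, and the convolution of $K_t$ with any tail, are therefore finite sums of tails modulo $L^2_N$, with bounds uniform in time. The same expansion gives $|\partial^\beta K_t|\le C_\beta\jx^{-d-\alpha-|\beta|}$. So Lemma~\ref{conv} applies to $u(0)$ and to the part of $F$ in $L^\infty_tL^2_N$. Hence $\chi(D)u\in\cA_N$.

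\smallskip
Starting from $u\in\cA_0$ and alternating the last two assertions, we gain at least $\delta/2$ at each step. Therefore $u,F\in\cA$.

For the last statement, fix $\gamma\in\Gamma$ of level $j$ and take $N$ large. By \eqref{FPw} and \eqref{order}, the tail of $F$ of order $\gamma$ is a sum of products of tails of $u$ and $\bar u$. Their orders are less than $\gamma$ and their levels are at most $j-d$. These tails vanish by hypothesis.
\end{proof}

\subsection{Vanishing of the moments}
In case (ii), $F\in L^\infty_tL^2_N$ for all $N$. So $F\in\cA$, and $F_\gamma=0$ for every $\gamma\in\Gamma$. In both cases, Duhamel's formula reads
\begin{equation}\label{duh}
e^{itr^\alpha}\widehat u(t,r\omega)-\widehat u(0,r\omega)+i\int_0^te^{i\tau r^\alpha}\widehat F(\tau,r\omega)\,d\tau=0.
\end{equation}
Let $\sum_jr^jp_j(\omega)$ and $\sum_jr^jq_j(\omega)$ be the Taylor series of $\widehat u(0,r\omega)$ and $\widehat u(T,r\omega)$. Multiplication by $e^{i\tau r^\alpha}$ does not change the level of a term in \eqref{exp}.

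Fix $j\ge0$ and suppose that
\begin{equation}\label{Hj}
F_\gamma=0\qquad\text{for all }\gamma\in\Gamma\text{ of level }j.
\end{equation}
Take $t=T$ in \eqref{duh}. The coefficient of $r^{j+k\alpha}$ gives
\[
T^kq_j(\omega)-0^kp_j(\omega)+i\int_0^T\tau^kF_j(\tau,\omega)\,d\tau=0,\qquad k=0,1,2,\dots,
\]
where $0^0=1$. So all the moments of the measure
\[
q_j(\omega)\delta_T-p_j(\omega)\delta_0+iF_j(\tau,\omega)\,d\tau
\]
on $[0,T]$ vanish. By the Weierstrass approximation theorem this measure is zero. Its atoms and its density vanish separately, and hence
\begin{equation}\label{zero}
p_j=q_j=0,\qquad F_j=0.
\end{equation}

In case (ii), \eqref{Hj} holds for every $j$. In case (i) we argue by induction. Assume that $u_\gamma=0$ for all $\gamma\in\Gamma$ of level less than $j$, which is no condition if $j=0$. Proposition~\ref{struct} gives \eqref{Hj}, and therefore \eqref{zero}. Then neither $\widehat u(0)$ nor $\widehat F$ has a term of level $j$. By \eqref{duh} the same is true of $\widehat u(t)$, which closes the induction.

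Thus $p_j=0$ for all $j$, that is, all the moments of $u(0)$ vanish. If $e^{\epsilon|x|}u(0)\in L^2$, then $\widehat u(0)$ is real analytic on $\R^d$, and so $u(0)=0$. \qed

\section{Proof of Theorem \ref{counter}}

Fix an integer $q\ge2$ with $(q-1)\alpha\ge N$. If $\alpha$ is rational, we also require $q\alpha$ to be an even integer. Let $\phi\in C_0^\infty(\R^d)$ be positive for $|x|<1$ and zero elsewhere. Then $|\Lambda^k\phi|\le C_k\jx^{-d-k\alpha}$ for $k\ge1$. For $|x|\ge1$,
\[
\Lambda\phi(x)=-c_{d,\alpha}\int\frac{\phi(y)}{|x-y|^{d+\alpha}}\,dy\le-c\jx^{-d-\alpha}.
\]
By continuity, an inequality of the same form holds for $|x|\ge r_0$, with some $r_0<1$. Hence there are $C_0,c_0>0$ such that
\begin{equation}\label{phi}
\Lambda\phi\le C_0\phi-c_0\jx^{-d-\alpha}\qquad\text{on }\R^d.
\end{equation}

For a parameter $\nu\ge\max\{1,C_0\}$ let $a(t)=t^{q-1}(T-t)^{q-1}e^{i\nu t}$. Write $a^{(j)}=R_je^{i\nu t}$, so that the $R_j$ are polynomials and $R_{j+1}=R_j'+i\nu R_j$. We claim that, for $0\le j\le q-1$, $R_j$ vanishes to order exactly $q-1-j$ at $0$ and $T$, and its other zeros lie in $\{\Im z>0\}$.

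This is clear for $j=0$. Suppose that it holds for some $j\le q-2$, and let $z_l$ be the zeros of $R_j$. For $\Im z\le0$ and $z\ne0,T$,
\begin{equation}\label{logder}
\Im\frac{R_{j+1}(z)}{R_j(z)}=\nu+\sum_l\Im\frac1{z-z_l}\ge\nu.
\end{equation}
So $R_{j+1}(z)\ne0$ at such points, while the order of vanishing at $0$ and $T$ drops by one. This proves the claim.

Put $a_j=(i\partial_t)^ja$. By the claim, $a_{q-1}$ has no zero on $[0,T]$, and $a_{q-2}$ has no zero on $(0,T)$. By \eqref{logder}, on $(0,T)$,
\begin{equation}\label{aj}
\Re\frac{a_{q-1}}{a_{q-2}}\le-\nu,\qquad |a_j|\le\nu^{-1}|a_{j+1}|\quad\text{for }0\le j\le q-2.
\end{equation}
Define
\[
u(t,x)=\sum_{k=0}^{q-1}a_{q-1-k}(t)\,\Lambda^k\phi(x).
\]
Then $u(0)$ and $u(T)$ are non-zero multiples of $\phi$. The sum telescopes when $i\partial_t-\Lambda$ is applied:
\begin{equation}\label{tele}
(i\partial_t-\Lambda)u=a_q\phi-a_0\Lambda^q\phi.
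\end{equation}

By \eqref{phi} and \eqref{aj}, for $0<t<T$,
\[
\Re\frac{u}{a_{q-2}}\le-\nu\phi+\Lambda\phi+C_1\nu^{-1}\jx^{-d-\alpha}\le-\big(c_0-C_1\nu^{-1}\big)\jx^{-d-\alpha},
\]
where $C_1$ does not depend on $\nu$. Fix $\nu$ so large that $C_1\nu^{-1}\le c_0/2$. Then $u$ has no zero in $(0,T)\times\R^d$, and
\[
|a_0|\jx^{-d-\alpha}\le|a_{q-2}|\jx^{-d-\alpha}\le C|u|.
\]
Since $|a_q|\le C|a_{q-1}|$ on $[0,T]$, the definition of $u$ also gives
\[
|a_q|\phi\le C|a_{q-1}|\phi\le C\big(|u|+|a_{q-2}|\jx^{-d-\alpha}\big)\le C|u|.
\]
By \eqref{tele}, $u$ solves \eqref{lin} with $V=(a_q\phi-a_0\Lambda^q\phi)/u$, and
\[
|V|\le C\mathbf 1_{\{|x|<1\}}+C\jx^{d+\alpha}|\Lambda^q\phi|\le C\jx^{-(q-1)\alpha}.
\]
If $q\alpha$ is an even integer, then $\Lambda^q$ is a differential operator, and $V=0$ for $|x|\ge1$. \qed

\end{document}
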